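\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbf I}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\ch}{\mathbf 1}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Meyer wavelets on nilpotent Lie groups}
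\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct orthonormal wavelet bases generated by finitely many band-limited Schwartz functions on the Heisenberg group and, more generally, on every simply connected nilpotent Lie group with a lattice and a rational expansive automorphism $A$. If $A$ preserves the lattice, then $|\det A|-1$ generators suffice, and fewer are impossible. Conversely, Schwartz wavelets that come from a multiresolution analysis (MRA) force $A$ to be rational. For the natural dilations of a stratified group we remove the MRA assumption: Schwartz wavelets exist if and only if the dilation factor is rational. This extends Euclidean theorems of Auscher and Bownik, and replaces the finite smoothness of Lemari\'e's spline wavelets by the Schwartz class.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Meyer's wavelet is a Schwartz function on $\R$, with compactly supported Fourier transform, whose dyadic dilates and integer translates form an orthonormal basis of $L^2(\R)$ \cite{Mey}. It is infinitely smooth and all of its moments vanish. For this reason a single basis describes the Sobolev, Besov and Hardy spaces of every order, whereas a wavelet of finite smoothness covers only a bounded range.

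Much work has gone into finding the dilations of $\R^n$ that admit such a basis. On the line, Auscher \cite{Au} constructed Meyer wavelets for all rational dilation factors. Irrational factors were ruled out by Chui and Shi \cite{CS}, Lemari\'e-Rieusset \cite{KLR} and Bownik \cite{B03}, in various degrees of generality. Bownik and Speegle \cite{BS} treated integer dilations of the plane. Recently Bownik \cite{B25} proved three theorems in every dimension: each expansive matrix has a Schwartz class MRA, each rational one has Meyer wavelets, and rationality is necessary for Meyer wavelets that come from an MRA.

The definition of a wavelet needs only a group, a lattice and an expansive automorphism. A connected Lie group with such an automorphism is nilpotent and simply connected, see \cite{Law}. So let $G$ be a simply connected nilpotent Lie group of dimension $n\ge1$, identified with its Lie algebra $\g$ by the exponential map. Lebesgue measure is then a Haar measure, automorphisms are linear, and the Schwartz class $\cS(G)$ is that of $\g$. Let $\Ga\subset G$ be a lattice. Let $A$ be an \emph{expansive} automorphism, which means that all of its eigenvalues have modulus greater than $1$. Put
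\[
b=|\det A|,\qquad Df(x)=b^{1/2}f(Ax),\qquad T_gf(x)=f(g^{-1}x),
\]
so that $DT_{Ag}=T_gD$. A family $\{\psi^1,\dots,\psi^L\}$ is an \emph{orthonormal wavelet} if
\begin{equation}\label{sys}
\{D^jT_\ga\psi^l:\ j\in\Z,\ \ga\in\Ga,\ l=1,\dots,L\}
\end{equation}
is an orthonormal basis of $L^2(G)$. We call $A$ \emph{rational} if $\Ga\cap A\Ga$ has finite index in $\Ga$ and in $A\Ga$. Equivalently, $A$ preserves the rational span of $\Ga$ in $\g$, see \cite[Chapter 5]{CG}.

For non-abelian $G$ the basic result is due to Lemari\'e \cite{Lem}, who built orthonormal wavelets on stratified groups from splines of the sub-Laplacian. They can be given any finite smoothness, but they are not $C^\infty$. Haar bases come from the self-similar tilings of Strichartz \cite{St}, and Shannon type constructions on the Heisenberg group appear in \cite{May,Ou}. Abstract existence theorems were proved in \cite{BCMO}, and H\"older continuous bases exist on all spaces of homogeneous type \cite{AH}. Geller and Mayeli \cite{GM} and F\"uhr and Mayeli \cite{FM} reached the Schwartz class, but only with redundant frames. To our knowledge no orthonormal wavelet in the Schwartz class was known on any non-abelian $G$, even for the dyadic dilation of the Heisenberg group.

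In this paper we construct such wavelets. Band-limited functions on $G$ are defined in Section \ref{S2}. For the natural dilations of a stratified group, they can be taken to be the functions with bounded spectrum for the sub-Laplacian. A \emph{Meyer wavelet} is an orthonormal wavelet consisting of Schwartz functions whose spectrum is bounded and bounded away from zero. All moments of such functions vanish. Our first result holds without any arithmetic assumption.

\begin{theorem}\label{T1}
For every expansive automorphism $A$ and every lattice $\Ga$, there is an $(A,\Ga)$-MRA of finite multiplicity whose scaling functions are band-limited Schwartz functions.
\end{theorem}

The main result determines when there are wavelets as well.

\begin{theorem}\label{T2}
The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is rational;
\item there is a Meyer wavelet associated with an MRA as in Theorem \ref{T1};
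\item there is an orthonormal wavelet in $\cS(G)$ such that the closed span of the functions \eqref{sys} with $j<0$ is invariant under translations by $\Ga$.
\end{enumerate}
\end{theorem}

For $G=\R^n$ these statements recover the three main theorems of \cite{B25}, except that we do not make the Fourier transforms of the scaling functions real. When the lattice is preserved, we can also find the least number of generators.

\begin{theorem}\label{T3}
Suppose that $A\Ga\subset\Ga$. Then there is a Meyer wavelet of $b-1$ real-valued functions, associated with an MRA of multiplicity $1$. The number of generators of any orthonormal wavelet in $\cS(G)$ is a multiple of $b-1$.
\end{theorem}

Thus the three-dimensional Heisenberg group, with its integer lattice and the dilation $(x,y,t)\mapsto(2x,2y,4t)$, has an orthonormal basis generated by $15$ Schwartz functions. Our concern is the non-abelian case, but Theorem \ref{T3} also covers the question on integer matrices raised in \cite[Section 6]{B25}.

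Recall that $G$ is \emph{stratified} if $\g=\g_1\oplus\g_2\oplus\cdots$ with $[\g_1,\g_i]=\g_{i+1}$. Its natural dilation $\delta_a$ multiplies $\g_i$ by $a^i$. For these dilations the characterization needs no MRA assumption.

\begin{theorem}\label{T4}
Let $G$ be stratified, let $\Ga$ be a lattice for which $\delta_2$ is rational, and let $a>1$. An orthonormal wavelet in $\cS(G)$ for the dilation $\delta_a$ exists if and only if $a\in\Q$. In that case there is a Meyer wavelet.
\end{theorem}

The Euclidean proofs cut the frequency space into pieces and complete matrices of functions on a torus. Neither step is available on $G$. In Section \ref{S2} we replace the frequency variable by a self-adjoint operator $R$ that is homogeneous under $A$ and whose smooth spectral cutoffs have Schwartz kernels. For sub-Laplacians the latter property is Hulanicki's theorem \cite{Hu}. Our $R$ is modelled on the generators of G\l owacki \cite{Gl}, whose functional calculus was studied by Dziuba\'nski \cite{Dz}. We give a direct proof, since $A$ need not be diagonalizable.

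In Section \ref{S3} we prove Theorem \ref{T1}. An eigenvalue count in the manner of Landau \cite{La} gives a frame for one band and an orthonormal system in a slightly larger band. Rieffel's bound on the stable rank of $C^*(\Ga)$ \cite{Ri} lets us merge the two. The same bound solves the matrix completion problem in Section \ref{S4}, which yields wavelets for rational dilations. Related uses of $C^*$-algebras can be found in \cite{PR} and \cite{BEV}.

Section \ref{S5} contains the construction with $b-1$ generators. As in the work of Lemari\'e \cite{Lem} and Pesenson \cite{Pe}, we start from interpolation with least energy. The resulting low-pass filter contracts the energy. We then perturb the filter so that its iterates reach zero energy after finitely many steps, which makes the scaling function band-limited. This step is akin to the triangular forms of nilpotent elements used by Olsen and Pedersen \cite{OP}. Section \ref{S6} contains the converse statements.

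\section{Band-limited functions on nilpotent groups}\label{S2}

In this section we construct the operator $R$. Fix an inner product on $\g$ such that $\kappa:=\|A^{-1}\|<1$. Let $X_1,\dots,X_n$ be an orthonormal basis of $\g$, regarded as left-invariant vector fields. We write $\nabla=(X_1,\dots,X_n)$, and $X^\beta=X_{\beta_1}\cdots X_{\beta_m}$ for a word $\beta$ of length $|\beta|=m$. Let $d$ be the associated left-invariant Riemannian distance and $e$ the identity of $G$. Then
\[
\kappa^{-1}d(x,y)\le d(Ax,Ay)\le\|A\|d(x,y),\qquad d(e,x)\le|x|\le C(1+d(e,x))^C.
\]
Balls have polynomial volume growth, and $f\in\cS(G)$ if and only if every $X^\beta f$ decays faster than all powers of $d(e,x)$. The space $W^m$ has the norm $\|f\|_{W^m}^2=\sum_{|\beta|\le m}\|X^\beta f\|^2$, where $\|\cdot\|$ is the $L^2$ norm. We shall use the inequalities
\begin{equation}\label{sob}
|f(x)|^2\le C\sum_{|\beta|\le n}\int_{B(x,1)}|X^\beta f|^2,\qquad \|f(\cdot\,z)-f\|\le|z|\,\|\nabla f\|.
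\end{equation}
Convolution is $f*k(x)=\int f(y)k(y^{-1}x)\,dy$. We fix a bounded set $\Omega$, with boundary of measure zero, whose translates $\ga\Omega$, $\ga\in\Ga$, partition $G$.

\begin{definition}
Let each of $Y,Y'$ be either $G$ or a disjoint union of finitely many copies of $\Ga$. An operator $K:L^2(Y)\to L^2(Y')$ is \emph{regular} if it has a kernel such that
\[
|X_x^\beta X_y^{\beta'}K(x,y)|\le C_{\beta,\beta',m}(1+d(x,y))^{-m}\qquad\text{for all }\beta,\beta',m,
\]
where no derivatives are taken in a discrete variable. An operator is \emph{equivariant} if it commutes with the left translations by $\Ga$.
\end{definition}

Regular operators are bounded by Schur's test, and they are closed under products and adjoints. Convolution with a Schwartz function is regular. The regular equivariant operators $\ell^2(\Ga)^N\to L^2(G)$ are exactly the \emph{synthesis operators} $c\mapsto\sum_{\ga,l}c_{\ga,l}T_\ga\vp^l$ with $\vp^1,\dots,\vp^N\in\cS(G)$. The next lemma is a version of Dixmier's functional calculus \cite{Di}.

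\begin{lemma}\label{calc}
Let $K$ be a bounded self-adjoint operator on $L^2(Y)$, and let $F\in C_c^\infty(\R)$.
\begin{enumerate}[(i)]
\item Write $\ad_\phi K=\phi K-K\phi$. Suppose that $\|\ad_\phi^iK\|\le C_i\ell^i$ for all $i\ge1$ and all bounded $1$-Lipschitz $\phi:G\to\R$. Then, for sets $E,E'$ at distance $r>0$,
\[
\|\ch_EF(K)\ch_{E'}\|\le C(\ell/r)^m\qquad\text{for all }m\ge1,
\]
where $C$ depends only on $F$, $m$ and $C_1,\dots,C_m$.
\item If $K$ is regular, then $F(K)-F(0)\I$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ad_\phi e^{itK}=i\int_0^te^{isK}(\ad_\phi K)e^{i(t-s)K}ds$. The Leibniz rule and induction give $\|\ad_\phi^me^{itK}\|\le C\ell^m(1+|t|)^m$. By Fourier inversion, $\|\ad_\phi^mF(K)\|\le C\ell^m$. For $\phi=\min(d(\cdot,E'),r)$ we have $\ch_E(\ad_\phi^mF(K))\ch_{E'}=r^m\ch_EF(K)\ch_{E'}$. This proves (i).

A regular $K$ satisfies the hypothesis of (i) with $\ell=1$. On the spectrum of $K$ write $F(x)=F(0)+F'(0)x+xF_1(x)x$ with $F_1\in C_c^\infty(\R)$. A derivative of the kernel of $KF_1(K)K$ at $(x,y)$ has the form $\ip{F_1(K)u_y}{v_x}$, where $u_y$ and $v_x$ decay rapidly away from $y$ and $x$, uniformly in these points. Split $u_y$ and $v_x$ at distance $d(x,y)/3$ from their centers and apply (i). This proves (ii).
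\end{proof}

In particular, let $S:\ell^2(\Ga)^N\to L^2(G)$ be regular, equivariant and bounded below. Then $S(S^*S)^{-1/2}$ is a regular equivariant isometry with the same range. We call this step \emph{orthonormalization}.

\begin{theorem}\label{R}
There are $\la>1$ and an injective self-adjoint operator $R\ge0$ on $L^2(G)$, commuting with all left translations and with complex conjugation, such that:
\begin{enumerate}[(R1)]
\item $D^{-1}RD=\la R$;
\item if $F\in C_c^\infty([0,\infty))$ is constant near $0$, then $F(R)f=f*k_F$ with $k_F\in\cS(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $1<\la<1/\kappa$. Take $\nu\in C_c^\infty(G)$ with $\nu\ge0$, $\nu(x^{-1})=\nu(x)$ and $\int\nu=1$. Let $\tilde Q$ be convolution with $\nu$. Put $\tilde Q_j=D^j\tilde QD^{-j}$ and $Q_j=\tilde Q_j^2$. Then $0\le Q_j\le\I$ and
\[
Q_jf(x)=\int f(x\cdot A^{-j}z)\,(\nu*\nu)(z)\,dz.
\]
Right translation by $z$ transforms the fields $X_i$ by $\operatorname{Ad}(z^{-1})$. So for $z$ in a bounded set it has norm at most $1+C|z|$ on $W^m$. Hence, with constants depending on $m$,
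\begin{equation}\label{Q}
\|Q_jf\|_{W^m}\le(1+C\kappa^j)\|f\|_{W^m},\qquad\|f-Q_jf\|_{W^m}\le C\kappa^j\|f\|_{W^{m+1}}\qquad(j\ge0).
\end{equation}
Each $\tilde Q_j$ is bounded from $L^2$ to $W^m$, and by scaling the bound is uniform for $j\le0$.

Let $R$ be the self-adjoint operator of the closed form $\sum_{j\in\Z}\la^j\ip{(\I-Q_j)f}{f}$. By the above estimates, $R$ maps $W^{m+1}$ boundedly into $W^m$, and $Rf=\sum_j\la^j(f-Q_jf)$ there. The commutation properties and (R1) are clear. If $Rf=0$, then $f=Q_jf$ for all $j$. Since $\|Q_jf\|_\infty\le Cb^{j/2}\|f\|$, we get $f=0$.

For $J<J'$ put
\[
c_J=\sum_{j\le J}\la^j,\qquad Z_J=\sum_{j\le J}\la^jQ_j,\qquad R_J=R+Z_J,\qquad R_{J,J'}=c_{J'}\I-\sum_{J<j\le J'}\la^jQ_j.
\]
As $J'\to\infty$, the forms of the bounded operators $R_{J,J'}\ge c_J\I$ increase to the form of $R_J$. By the monotone convergence theorem for forms, $R_{J,J'}\to R_J$ in the strong resolvent sense. We prove (R2) in three steps, and we may assume that $F$ is real. Let $\B_t$ be the range of $\ch_{[0,t]}(R)$.

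\emph{Step 1: smoothness.} Fix $m$ and $t$, and let $J\ge0$. By \eqref{Q} and $\la\kappa<1$, the sum in $R_{J,J'}$ has norm at most $c_{J'}-c_J+C_m$ on $W^m$, where $C_m$ is independent of $J,J'$. Choose $J$ with $c_J-C_m\ge2t$. The Neumann series shows that $R_{J,J'}^{-1}$ has norm at most $1/(2t)$ on $W^m$. By weak compactness so does $R_J^{-1}$, and the same bound holds on $L^2$. For $f\in\B_t$ we iterate the identity $f=R_J^{-1}(Z_Jf+Rf)$ and obtain
\[
f=\sum_{i\ge0}R_J^{-i-1}Z_JR^if.
\]
Since $Z_J:L^2\to W^m$ is bounded and $\|R^if\|\le t^i\|f\|$, this gives $\|f\|_{W^m}\le C\|f\|$ on $\B_t$.

\emph{Step 2: decay.} The operators $R$ and $Z_0$ preserve $W^\infty=\bigcap_mW^m$. On this space
\[
R^pZ_0R^q=\sum_{j\le0}\la^j(R^p\tilde Q_j)(R^q\tilde Q_j)^*,
\]
which is bounded on $L^2$ for all $p,q\ge0$. Expanding the power, we see that $R_0^m-R^m$ is $L^2$-bounded on $W^\infty$. By Step 1, $W^\infty$ is a core for $R^m$. Hence the self-adjoint operator $R_0^m$ is a bounded perturbation of $R^m$. Now $R_J=\la^JD^JR_0D^{-J}$ and $R=\la^JD^JRD^{-J}$, so $\|R_J^m-R^m\|\le C_m\la^{Jm}$. As $F$ is constant near $0$, we can write $F(x)=F_m(x^m)$ for $x\ge0$, with $F_m\in C_c^\infty(\R)$. Duhamel's formula and Fourier inversion yield
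\begin{equation}\label{d1}
\|F(R_J)-F(R)\|\le C_m\la^{Jm}.
\end{equation}
Next let $J\le0$. The operator $Q_j$ averages over distances at most $C\|A^{-j}\|$. Therefore, for $i\ge1$,
\[
\|\ad_\phi^iR_{J,J'}\|\le\sum_{j>J}\la^j(C\|A^{-j}\|)^i\le C_i\|A\|^{|J|i}.
\]
Apply Lemma \ref{calc}(i) and let $J'\to\infty$. For sets $E,E'$ at distance $r\ge1$ we get $\|\ch_EF(R_J)\ch_{E'}\|\le C_m(\|A\|^{|J|}/r)^m$. Choose $J$ so that $\|A\|^{|J|}$ is comparable to $r^{1/2}$. Together with \eqref{d1} this shows that
\begin{equation}\label{d2}
\|\ch_EF(R)\ch_{E'}\|\le C_mr^{-m}\qquad\text{for all }m.
\end{equation}

\emph{Step 3: the kernel.} Let $F$ be supported in $[0,t]$. By Step 1 and \eqref{sob}, $F(R)f(e)=\ip fk$ for some $k\in\B_t$. By left invariance and self-adjointness, $F(R)f=f*k$. Since $k\in\B_t$, every $X^\beta k$ is bounded. So the Hermitian kernel $k(y^{-1}x)$ is Lipschitz in each variable. Average it over $B(x,\ve)\times B(e,\ve)$, where $\ve\le1$, and use \eqref{d2}. This gives
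\[
|k(x)|\le C\ve+C_m\ve^{-n}(1+d(e,x))^{-m}.
\]
Taking $\ve=(1+d(e,x))^{-m/(n+1)}$ shows that $k$ decays rapidly. So do all its derivatives, by induction and the inequality $|X_iu(x)|\le2\ve^{-1}\sup_{B(x,\ve)}|u|+\ve\|X_i^2u\|_\infty$.
\end{proof}

From now on $R$ is any operator with the properties in Theorem \ref{R}. If $G$ is stratified and $A=\delta_a$, then by \cite{Hu} we may take the sub-Laplacian, with $\la=a^2$. If $G=\R^n$, the operator constructed above is a Fourier multiplier whose symbol is continuous, positive off the origin, and tends to infinity.

\begin{definition}
Let $\B_t=\ran\ch_{[0,t]}(R)$. A function is \emph{band-limited} if it lies in some $\B_t$. An orthonormal wavelet is a \emph{Meyer wavelet} if its generators lie in $\cS(G)\cap(\B_{t'}\ominus\B_t)$ for some $0<t<t'$. A \emph{cutoff} is a smooth, compactly supported function $F:[0,\infty)\to[0,1]$ that equals $1$ near $0$.
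\end{definition}

The spectral theorem gives
\begin{equation}\label{band}
D\B_t=\B_{\la t},\qquad\bigcap_{t>0}\B_t=\{0\},\qquad\overline{\bigcup_{t>0}\B_t}=L^2(G).
\end{equation}
For a cutoff $F$ we write $F_j=F(\la^{-j}R)=D^jF(R)D^{-j}$. This is convolution with $b^jk_F(A^j\cdot)$. Since $F_j\to\I$ strongly as $j\to\infty$, we have $\int k_F=1$. Since $F(R)$ is positive and nonzero, we have $k_F(e)>0$.

\begin{remark}
All moments of a Meyer wavelet vanish. Indeed, each generator satisfies $\psi*k_F=0$ for some cutoff $F$. So $\psi$ annihilates $\int k_F(z)p(\cdot\,z)\,dz$ for every polynomial $p$. Right translations act unipotently on polynomials and $\int k_F=1$, so every polynomial has this form.
\end{remark}

\section{Schwartz class MRAs for arbitrary dilations}\label{S3}

In this section we prove Theorem \ref{T1} in a more precise form.

\begin{definition}
An \emph{$(A,\Ga)$-MRA of multiplicity $N$} is an increasing sequence of closed subspaces $V_j=D^jV_0$ of $L^2(G)$, $j\in\Z$, with trivial intersection and dense union, such that $V_0$ has an orthonormal basis $\{T_\ga\vp^l:\ga\in\Ga,\ l=1,\dots,N\}$. The $\vp^l$ are its \emph{scaling functions}.
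\end{definition}

\begin{theorem}\label{MRA}
There are arbitrarily large $N$ and $t$ for which some regular equivariant isometry $\ell^2(\Ga)^N\to L^2(G)$ has a range $V_0$ satisfying
\[
\B_t\subset V_0\subset\B_{\la t}.
\]
\end{theorem}

By \eqref{band}, such a space satisfies $V_0\subset D\B_t\subset DV_0$ and generates an MRA. So Theorem \ref{MRA} implies Theorem \ref{T1}. The proof rests on three lemmas. The first provides interpolation with least energy.

\begin{lemma}\label{int}
Let $0<t<s$. Let $v$ be a smooth nondecreasing function on $[0,\infty)$ that vanishes exactly on $[0,t]$ and is constant near infinity. Let $\Sigma:L^2(G)\to\ell^2(\Ga)^N$ be regular, equivariant, surjective, and bounded below on $\B_s$. Then, for each $c$, there is a unique minimizer $u=Uc$ of $\ip{v(R)u}{u}$ subject to $\Sigma u=c$. The operator $U$ is regular and equivariant, $\Sigma U=\I$, and $U\Sigma f=f$ for $f\in\B_t$.
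\end{lemma}

\begin{proof}
Let $B=v(R)+\Sigma^*\Sigma$. Decompose $u=u_1+u_2$ with $u_1\in\B_s$ and $u_2\perp\B_s$. Then
\[
v(s)\|u_2\|^2\le\ip{Bu}{u},\qquad\|u_1\|\le C\|\Sigma u_1\|\le C\|\Sigma u\|+C\|\Sigma\|\|u_2\|.
\]
So $B$ is invertible. By (R2), $B-v(\infty)\I$ is regular. By Lemma \ref{calc}, $B^{-1}-v(\infty)^{-1}\I$ is regular, and so is
\[
U=B^{-1}\Sigma^*(\Sigma B^{-1}\Sigma^*)^{-1}.
\]
We have $\Sigma U=\I$ and $BUc\perp\ker\Sigma$. Hence $Uc$ is the unique minimizer of $\ip{Bu}{u}=\ip{v(R)u}{u}+\|c\|^2$ on $\{\Sigma u=c\}$. Finally, $v(R)f=0$ for $f\in\B_t$, so $f$ is the minimizer for $c=\Sigma f$.
\end{proof}

The second lemma counts the generators needed to span a band and those that fit inside it.

\begin{lemma}\label{count}
Let $F$ be a cutoff and $\ve>0$. For all large $j$ there are regular equivariant operators $S:\ell^2(\Ga)^N\to L^2(G)$ and $S':\ell^2(\Ga)^{N'}\to L^2(G)$, with ranges in $\ran F_j$, such that:
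\begin{enumerate}[(i)]
\item $N\le(1+\ve)b^j|\Omega|k_F(e)$, and $S^*$ is bounded below on $\{f:F_jf=f\}$;
\item $N'\ge(1-\ve)b^j|\Omega|k_{F^2}(e)$, and $S'$ is an isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small in terms of $\ve$ and $F$.

(i) Choose a real $\chi\in C_c^\infty(G)$ whose support $\Omega^+$ has measure at most $(1+\delta)|\Omega|$, and whose translates $\chi_\ga=T_\ga\chi$ satisfy $\sum_\ga\chi_\ga^2=1$. The positive contraction $\ch_{\Omega^+}F_j\ch_{\Omega^+}$ has trace $b^j|\Omega^+|k_F(e)$. Let $u_1,\dots,u_N$ be its orthonormal eigenfunctions with eigenvalues at least $1-\delta$. Then $N$ obeys the stated bound. For $g$ supported in $\Omega^+$,
\begin{equation}\label{eig}
\ip{F_jg}{g}\le(1-\delta)\|g\|^2+\delta\sum_l|\ip g{u_l}|^2.
\end{equation}
The kernel of $F_j-\sum_\ga\chi_\ga F_j\chi_\ga$ is that of $F_j$ multiplied by
\[
\tfrac12\sum_\ga(\chi_\ga(x)-\chi_\ga(y))^2\le Cd(x,y)^2.
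\]
By Schur's test this operator has norm $O(\kappa^{2j})$, which is below $\delta/2$ for large $j$. Suppose that $F_jf=f$. Apply \eqref{eig} to $g=\chi T_\ga^{-1}f$ and sum over $\ga$. We obtain
\[
(1-\delta/2)\|f\|^2\le(1-\delta)\|f\|^2+\delta\sum_{\ga,l}|\ip f{T_\ga F_j(\chi u_l)}|^2.
\]
So the synthesis operator $S$ of the Schwartz functions $F_j(\chi u_l)$ satisfies $\|S^*f\|^2\ge\frac12\|f\|^2$.

(ii) Choose a compact set $\Omega^-$ in the interior of $\Omega$ with $|\Omega^-|\ge(1-\delta)|\Omega|$. Let $K=\ch_{\Omega^-}F_j\ch_{\Omega^-}$. Since $\|k_F\|^2=k_{F^2}(e)$, we have
\[
\tr K=b^j|\Omega^-|k_F(e),\qquad\tr K^2=b^j\bigl(|\Omega^-|k_{F^2}(e)+o(1)\bigr).
\]
The number $N'$ of eigenvalues of $K$ exceeding $\delta$ is at least $\tr K^2-\delta\tr K$, which gives the stated bound. The synthesis operator $S_1$ of the corresponding orthonormal eigenfunctions is an isometry. The sets $\ga\Omega^-$ are uniformly separated, so by Schur's test the off-diagonal part of $S_1^*F_jS_1$ has norm $o(1)$. Hence $S_1^*F_jS_1\ge(\delta/2)\I$ for large $j$. Thus $F_jS_1$ is regular, equivariant and bounded below, and we let $S'$ be its orthonormalization.
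\end{proof}

Let $\mathcal C=C^*(\Ga)$ be the norm closure of the finitely supported right convolutions on $\ell^2(\Ga)$. The regular equivariant operators $\ell^2(\Ga)^N\to\ell^2(\Ga)^{N'}$ form a dense subspace of the $N'\times N$ matrices over $\mathcal C$. A matrix over $\mathcal C$ is left invertible if and only if it is bounded below.

The topological stable rank of a unital $C^*$-algebra is the least $r$ such that left invertible columns of length $r$ are dense. Rieffel \cite[Theorem 7.1]{Ri} proved that a crossed product by $\Z$ increases this rank by at most $1$. The group $\Ga$ is an iterated semidirect product of $n$ copies of $\Z$. Therefore $\mathcal C$ has topological stable rank at most $n+1$. The third lemma is a standard consequence.

\begin{lemma}\label{rank}
Let $N'\ge N+n+1$. Left invertible $N'\times N$ matrices over $\mathcal C$ are dense, and each of them forms the first $N$ columns of an invertible $N'\times N'$ matrix.
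\end{lemma}

\begin{proof}
For $N=1$ density is clear. Let $a$ be a column with a left inverse $a^+$. Choose $a'$ close to $a$ whose first $N'-1$ entries form a left invertible column. Then $a'=(\I+(a'-a)a^+)a$, and the first factor is invertible. Elementary row operations turn the last entry of $a'$ into $1$ and then clear the others. So some invertible matrix maps $a$ to the first standard basis vector.

For $N>1$ we apply this to the first column, after a small perturbation if we are proving density. The matrix takes the form $\left[\begin{smallmatrix}1&*\\0&K\end{smallmatrix}\right]$, which is left invertible exactly when $K$ is. Both assertions follow by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MRA}]
Let $\eta=\la^{1/4}$. Take a cutoff $F^{(0)}$ equal to $1$ on $[0,1]$ and supported in $[0,\eta]$. Put $F^{(i)}(x)=F^{(0)}(\eta^{-i}x)$ and $\tau_i=k_{F^{(i)}}(e)$. Since $\tau_4=b\tau_0>\tau_0$, we have $\tau_i<\tau_{i+1}$ for some $i$. Let $F=F^{(i)}$ and $\tilde F=F^{(i+2)}$. Then $\tilde F^2\ge F^{(i+1)}$, so $k_F(e)<k_{\tilde F^2}(e)$.

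Apply Lemma \ref{count}(i) to $F$ and Lemma \ref{count}(ii) to $\tilde F$, with small $\ve$ and large $j$. Then $N'-N\to\infty$ as $j\to\infty$. After adding zero columns to $S$, we may assume that $N=N'-n-1$. Put $s=\la^j\eta^i$ and $s'=\eta^3s$. The ranges of $S$ and $S'$ lie in $\B_{s'}$, and $S^*$ is bounded below on $\B_s$.

By Lemma \ref{rank}, there is an arbitrarily small regular equivariant $E$ such that $S'^*S+E$ is bounded below. This operator equals $S'^*(S+S'E)$, so $S+S'E$ is bounded below. Thus $\Sigma=(S+S'E)^*$ is surjective and vanishes on $\B_{s'}^\perp$. If $E$ is small enough, then $\Sigma$ is still bounded below on $\B_s$.

Since $s'<\la s$, we can choose $t<s$ with $\la t>s'$. Let $h$ be a cutoff equal to $1$ on $[0,s']$ and supported in $[0,\la t]$. Let $U$ be given by Lemma \ref{int}. Then $\Sigma h(R)U=\I$, so $h(R)U$ is bounded below. Its range lies in $\B_{\la t}$. It contains $\B_t$, because $h(R)U\Sigma f=f$ for $f\in\B_t$. Orthonormalization completes the proof.
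\end{proof}

\section{Meyer wavelets for rational automorphisms}\label{S4}

In this section we pass from an MRA to wavelets. The following lemma reduces this task to finding a complement of $V_0$ in $V_1$.

\begin{lemma}\label{comp}
Let $V_0$ be the range of a regular equivariant isometry $S_0:\ell^2(\Ga)^{N_0}\to L^2(G)$. Suppose that $\B_t\subset V_0\subset\B_{t'}$ and $V_0\subset V_1:=DV_0$. Let $S':\ell^2(\Ga)^L\to L^2(G)$ be regular, equivariant and injective, and suppose that $V_1$ is the algebraic direct sum of $V_0$ and $\ran S'$. Then there is a Meyer wavelet with $L$ generators whose $\Ga$-translates span $V_1\ominus V_0$.
\end{lemma}

\begin{proof}
The operator $(\I-S_0S_0^*)S'$ is a regular equivariant bijection onto $W_0=V_1\ominus V_0$, so it is bounded below. Its orthonormalization is the synthesis operator of some $\psi^1,\dots,\psi^L\in\cS(G)$. These functions lie in $\B_{\la t'}\ominus\B_t$. By \eqref{band}, $L^2(G)=\bigoplus_{j\in\Z}D^jW_0$.
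\end{proof}

\begin{theorem}\label{rat}
If $A$ is rational, then there is a Meyer wavelet associated with an $(A,\Ga)$-MRA whose scaling functions are band-limited Schwartz functions.
\end{theorem}

\begin{proof}
Two commensurable lattices in $G$ generate a lattice, see \cite[Chapter 5]{CG}. Let $\Ga'$ be generated by $\Ga$ and $A\Ga$. Put $q=[\Ga':\Ga]$ and $p=[\Ga':A\Ga]$. Comparing covolumes gives $p=bq>q$. Apply Theorem \ref{MRA} to $\Ga'$, with $N\ge n+1$, and let $\vp^1,\dots,\vp^N$ be the scaling functions.

Split $\Ga'$ into $q$ cosets $\Ga g$. This exhibits $V_0$ as the range of a regular $\Ga$-equivariant isometry $S_0$ on $\ell^2(\Ga)^{qN}$. The space $V_1$ has the orthonormal basis $T_gD\vp^l$, $g\in A^{-1}\Ga'$, and $\Ga$ has index $p$ in $A^{-1}\Ga'$. So $V_1$ is the range of such an isometry $S_1$ on $\ell^2(\Ga)^{pN}$.

The low-pass filter $M=S_1^*S_0$ is an isometric $pN\times qN$ matrix over $\mathcal C$. By Lemma \ref{rank}, it can be completed to an invertible matrix $[M\ M_1]$. Invertible matrices form an open set, so we may take $M_1$ regular. Lemma \ref{comp} now applies with $S'=S_1M_1$ and $L=(p-q)N$.
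\end{proof}

\begin{remark}
Let $G$ be stratified, $A=\delta_2$, and $R$ the sub-Laplacian. The Besov norms of \cite{FM} are built from operators $\Delta_i=\phi(4^{-i}R)$ with $\phi\in C_c^\infty(0,\infty)$ and $\sum_i\Delta_i^2=\I$. Let $\Pi_j$ be the projection onto $D^jW_0$ for a Meyer wavelet. Both families are uniformly bounded on $L^p$, and $\Delta_i\Pi_j=0$ when $|i-j|$ is large. Hence, for all $s\in\R$ and $1\le p,q\le\infty$,
\[
\|f\|_{\dot B^s_{p,q}}\asymp\Bigl\|\Bigl(2^{js}b^{j(1/2-1/p)}\bigl\|(\ip f{D^jT_\ga\psi^l})_{\ga,l}\bigr\|_{\ell^p}\Bigr)_j\Bigr\|_{\ell^q}.
\]
Thus one orthonormal basis describes the entire Besov scale, as on the line.
\end{remark}

\section{Lattice preserving dilations}\label{S5}

The argument of Section \ref{S3} needs a large multiplicity. In this section we use a different construction to reach multiplicity $1$ when $A\Ga\subset\Ga$. In this case $b=[\Ga:A\Ga]$.

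\begin{theorem}\label{min}
If $A\Ga\subset\Ga$, then there is a Meyer wavelet of $b-1$ real-valued functions, associated with an MRA that has a single band-limited scaling function in $\cS(G)$.
\end{theorem}

Let $\sigma f=f|_\Ga$ be the sampling operator. It is bounded on each $\B_t$, and $\sigma h(R)$ is regular for every cutoff $h$. We begin with a sampling theorem of the type proved in \cite{Pe}.

\begin{lemma}\label{samp}
There are $0<s<s'$ and a cutoff $h$, equal to $1$ on $[0,s']$ and supported in $[0,\la s']$, such that $\Sigma=\sigma h(R)$ is surjective and bounded below on $\B_s$.
\end{lemma}

\begin{proof}
By (R2), all derivatives $X^\beta$ are bounded on $\B_1$. By scaling, $\|X^\beta f\|\le C_\beta\kappa^j\|f\|$ for $f\in\B_{\la^{-j}}$, $j\ge0$ and $|\beta|\ge1$. Applying the first inequality in \eqref{sob} to $\nabla f$ near each $\ga\Omega$ gives
\[
\Bigl\|f-\sum_\ga f(\ga)\ch_{\ga\Omega}\Bigr\|\le C\kappa^j\|f\|.
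\]
So $\sigma$ is bounded below on $\B_s$ for small $s$.

Take a cutoff $F$ equal to $1$ on $[0,1]$ and supported in $[0,\la]$. Put $h(x)=F(\la^{-j}x)$ and $s'=\la^j$. The matrix of $\Sigma\Sigma^*$ has entries $b^jk_{F^2}(A^j(\ga'^{-1}\ga))$. Since $k_{F^2}$ decays rapidly and $k_{F^2}(e)>0$, this matrix is diagonally dominant for large $j$. Then it is invertible, and $\Sigma$ is surjective.
\end{proof}

Put $t=s/\la$ and $\theta=1/(256b)$. Choose $v$ as in Lemma \ref{int} with
\begin{equation}\label{v}
v(x)\le\theta v(\la x)\qquad\text{for }0\le x\le s'.
\end{equation}
For instance, on $[0,\la s']$ let $v(x)$ be a high power of $x$ times a smooth nondecreasing function that vanishes exactly on $[0,t]$. With $U$ from Lemma \ref{int}, define
\[
\Theta=h(R)U,\qquad H=U^*v(R)U,\qquad M=\sigma D^{-1}\Theta.
\]
Thus $\Theta$ interpolates a sequence, $\ip{Hc}c$ is its least energy, and $M$ resamples the dilated interpolant. The operators $\Theta$ and $H$ are regular and equivariant. We have $\sigma\Theta=\I$, so $\Theta$ is bounded below. Moreover,
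\begin{equation}\label{low}
\Theta\sigma f=f\quad\text{and}\quad H\sigma f=0\qquad\text{for }f\in\B_t.
\end{equation}
Let $\rho c(\ga)=c(A\ga)$. This operator has norm $1$ on $\ell^2(\Ga)$, and $\sigma\Theta=\I$ gives
\begin{equation}\label{rho}
\rho M=b^{-1/2}\I.
\end{equation}

\begin{lemma}\label{lyap}
We have $M^*HM\le\theta H$.
\end{lemma}

\begin{proof}
By (R1), $D^{-1}h(R)=h(\la R)D^{-1}$. Also $h(x)h(\la x)=h(\la x)$. Therefore $Mc=\Sigma u$, where $u=h(\la R)D^{-1}Uc$. By \eqref{v}, $h(\la x)^2v(x)\le\theta v(\la x)$ for all $x\ge0$. The minimizing property of $U$ gives
\[
\ip{HMc}{Mc}\le\ip{v(R)u}u\le\theta\ip{v(\la R)D^{-1}Uc}{D^{-1}Uc}=\theta\ip{Hc}c.\qedhere
\]
\end{proof}

So the iterates of $M$ drive the energy to zero exponentially fast. The key lemma replaces this decay by termination in finitely many steps. The size of the perturbation does not depend on the number of steps.

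\begin{lemma}\label{trunc}
There is a bounded operator $\tilde M$ on $\ell^2(\Ga)$ that preserves rapidly decaying sequences, satisfies $\tilde MT_\ga=T_{A\ga}\tilde M$, and has the following properties:
\begin{enumerate}[(i)]
\item $\tilde M\sigma f=\sigma D^{-1}f$ for $f\in\B_t$;
\item $\ran\tilde M^{m+1}\subset\sigma\B_t$ for some $m$;
\item $\|\tilde M-M\|\le\frac12b^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t'\in(t,s)$ and a cutoff $F$ equal to $1$ on $[0,t']$ and supported in $[0,s]$. Put $M_0=\sigma D^{-1}F(R)\Theta$. Its range lies in $\sigma\B_t$, since $D^{-1}\B_s=\B_t$. We have $M-M_0=\Sigma h(\la R)D^{-1}(\I-F(R))U$, and $(1-F)^2\le v/v(t')$. Hence
\begin{equation}\label{M0}
\|(M-M_0)c\|^2\le C_0\ip{Hc}c.
\end{equation}
Choose $\delta>0$ with $2\delta C_0\le1/(16b)$, and then $m\ge1$ with $2^m\delta\ge\|H\|$. Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The operators $\chi_i=\chi(2^{-i}\delta^{-1}H)$ are regular and equivariant by Lemma \ref{calc}, and $\chi_m=\I$. Define
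\begin{equation}\label{Mt}
\tilde M=M_0\chi_0+\sum_{i=1}^m\chi_{i-2}M(\chi_i-\chi_{i-1}).
\end{equation}
This operator inherits the decay and commutation properties from $M$ and $M_0$.

Let $\mathcal H_p$ be the spectral subspace of $H$ for $[0,2^p\delta]$. For $i\ge p$, the operator $\chi_i$ is the identity on $\mathcal H_p$. So only the terms with $i\le p$ in \eqref{Mt} act on $\mathcal H_p$. The $i$th term has range in $\mathcal H_{i-1}$, and $\ran M_0\subset\sigma\B_t\subset\ker H$ by \eqref{low}. Consequently,
\[
\tilde M\mathcal H_p\subset\mathcal H_{p-1}\quad(1\le p\le m),\qquad\tilde M=M_0\ \text{ on }\mathcal H_0.
\]
Since $\mathcal H_m=\ell^2(\Ga)$, this proves (ii). Together with \eqref{low} it also proves (i).

For (iii), let $c_i=(\chi_i-\chi_{i-1})c$, so that $\sum_i\|c_i\|^2\le\|c\|^2$. Then
\[
(M-\tilde M)c=(M-M_0)\chi_0c+\sum_{i=1}^m(\I-\chi_{i-2})Mc_i.
\]
By \eqref{M0} and the choice of $\delta$, the first term has norm at most $\frac14b^{-1/2}\|c\|$. Write $\I-\chi_{i-2}=w_i(H)H^{1/2}$, where $w_i(x)=x^{-1/2}(1-\chi(2^{2-i}x/\delta))$. The function $w_i$ vanishes for $x\le2^{i-2}\delta$, so
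\[
\sum_i2^{i+1}\delta\,w_i(x)^2\le\sum_{i:\,2^{i-2}\delta<x}\frac{2^{i+1}\delta}x\le16.
\]
Lemma \ref{lyap} gives $\|H^{1/2}Mc_i\|^2\le\theta2^{i+1}\delta\|c_i\|^2$. By the Cauchy--Schwarz inequality, for every $c'\in\ell^2(\Ga)$,
\[
\Bigl|\sum_i\ip{(\I-\chi_{i-2})Mc_i}{c'}\Bigr|\le\theta^{1/2}\sum_i\|c_i\|\,(2^{i+1}\delta)^{1/2}\|w_i(H)c'\|\le4\theta^{1/2}\|c\|\|c'\|.
\]
As $4\theta^{1/2}=\frac14b^{-1/2}$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
By \eqref{rho} and Lemma \ref{trunc}(iii), $\rho\tilde M$ is invertible. Hence $\tilde M$ is bounded below, and $\ell^2(\Ga)$ is the direct sum of $\ran\tilde M$ and $\ker\rho=\ell^2(\Ga\setminus A\Ga)$. Define
\[
S=D^{m+1}\Theta\tilde M^{m+1},\qquad V_0=\ran S.
\]
This operator is equivariant and bounded below. Let $\mathbf e_\ga$ be the standard basis of $\ell^2(\Ga)$. The sequence $\tilde M^{m+1}\mathbf e_e$ decays rapidly, so $S\mathbf e_e\in\cS(G)$ and $S$ is regular.

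By \eqref{low} and Lemma \ref{trunc}(i), we have $D\Theta\tilde M=\Theta$ on $\sigma\B_t$. Lemma \ref{trunc}(ii) now gives the refinement equation
\[
S=DS\tilde M.
\]
The same facts show that $S\sigma f=f$ for $f\in\B_t$, and that $V_0\subset D^{m+1}\B_t$. Thus $\B_t\subset V_0\subset\B_{\la^{m+1}t}$ and $V_0\subset DV_0$. After orthonormalization we have an MRA of multiplicity $1$.

Applying $DS$ to the above splitting of $\ell^2(\Ga)$, we see that $V_1=DV_0$ is the direct sum of $V_0$ and $DS(\ker\rho)$. Let $g_1,\dots,g_{b-1}$ represent the nontrivial cosets $(A\Ga)g$ in $\Ga$. Then $DS\mathbf e_{(A\ga)g_l}=T_\ga DS\mathbf e_{g_l}$. So the synthesis operator $S'$ of the $b-1$ Schwartz functions $DS\mathbf e_{g_l}$ is injective, with range $DS(\ker\rho)$. Lemma \ref{comp} yields the wavelet. It is real-valued, because every operator used commutes with complex conjugation.
\end{proof}

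\section{Obstructions to Schwartz class wavelets}\label{S6}

In this section we complete the proofs of Theorems \ref{T2}--\ref{T4}. Throughout, $\{\psi^1,\dots,\psi^L\}$ is an orthonormal wavelet in $\cS(G)$, not necessarily band-limited. Let $\Pi$ be the orthogonal projection onto the closed span of its $\Ga$-translates. This operator is regular. Put
\[
\Pi_j=D^j\Pi D^{-j},\qquad P=\sum_{j<0}\Pi_j,\qquad V_0=\ran P.
\]
The strategy for Theorem \ref{T2} is that of Lemari\'e-Rieusset \cite{KLR} and Bownik \cite{B25}: the projection $P$ is localized, and a localized projection cannot have too many symmetries.

\begin{lemma}\label{Preg}
The projection $P$ is regular.
\end{lemma}

\begin{proof}
The kernel of $\Pi_j$ is $b^j\Pi(A^jx,A^jy)$. The sum over $j<0$ converges uniformly with all its derivatives. Off the diagonal, $P(x,y)=-\sum_{j\ge0}\Pi_j(x,y)$. For $d(x,y)\ge1$, a derivative of order $r$ of the $j$th term is at most $C_{r,m}(b\|A\|^r)^j(\kappa^{-j}d(x,y))^{-m}$. Summing over $j$ for large $m$ gives the required decay.
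\end{proof}

\begin{lemma}\label{cent}
A regular projection $P$ on $L^2(G)$ that commutes with a nontrivial central one-parameter group $\mathcal Z=\{z_t\}$ of translations is zero.
\end{lemma}

\begin{proof}
For $\zeta\in\R$, put $P_\zeta(x,y)=\int_\R P(x,yz_t)e^{i\zeta t}dt$. Since $P(xz_t,yz_t)=P(x,y)$, the modulus $|P_\zeta(x,y)|$ depends only on the cosets of $x$ and $y$ in $G/\mathcal Z$. The identity $P=P^2$ becomes
\[
P_\zeta(x,y)=\int_{G/\mathcal Z}P_\zeta(x,u)P_\zeta(u,y)\,du.
\]
Hence $\omega(\zeta)=\sup_x\int_{G/\mathcal Z}|P_\zeta(x,y)|\,dy$ satisfies $\omega\le\omega^2$, and takes no value in $(0,1)$. The functions $y\mapsto P(x,xy)$ form a bounded subset of $\cS(G)$. Therefore $\omega$ is Lipschitz, and integration by parts gives $\omega(\zeta)\le C/|\zeta|$. It follows that $\omega\equiv0$, and so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{rat} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). Then $DV_0=V_0\oplus\ran\Pi$ is $\Ga$-invariant, so $V_0$ is also $A\Ga$-invariant. Thus the closed subgroup $G_0=\{g\in G:T_gP=PT_g\}$ contains $\Ga$ and $A\Ga$.

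The Lie algebra of $G_0$ is invariant under $\operatorname{Ad}\Ga$. A polynomial that vanishes on $\Ga$ vanishes on $G$, so this Lie algebra is an ideal. A nonzero ideal of a nilpotent Lie algebra meets the center. Since $P\ne0$, Lemmas \ref{Preg} and \ref{cent} show that the ideal is zero. So $G_0$ is discrete. Both $\Ga$ and $A\Ga$ have finite index in it, and $A$ is rational.
\end{proof}

To count generators we use the following consequence of the Baum--Connes conjecture for amenable groups, see \cite{HK} and \cite[Section 6.3]{Va}. If $\Ga$ is amenable and torsion-free, then every projection in a matrix algebra over $C^*(\Ga)$ has integer canonical trace. Here the canonical trace is the sum of the diagonal matrix entries at $e$.

\begin{proof}[Proof of Theorem \ref{T3}]
Existence is Theorem \ref{min}. For any Schwartz wavelet, $P=\I-\sum_{j\ge0}\Pi_j$ is equivariant, because $A\Ga\subset\Ga$. Put $\tau=\int_\Omega P(x,x)\,dx$. Integrating the diagonal of $DPD^{-1}=P+\Pi$ over $\Omega$ gives $b\tau=\tau+L$. It remains to show that $\tau$ is an integer.

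By Lemma \ref{Preg}, $P$ maps $L^2$ boundedly into $W^1$. By \eqref{sob}, $\|(\I-F_j)P\|\to0$ for any cutoff $F$. Theorem \ref{MRA} with large $t$ therefore gives a regular equivariant isometry $S$ with $\|(\I-SS^*)P\|\le1/2$. Then $K=PSS^*P$ satisfies $\frac34P\le K\le P$. Choose a smooth $\phi$ with $\phi(0)=0$ and $\phi(x)=x^{-1/2}$ on $[\frac34,1]$. The operator $W=S^*\phi(K)$ is regular and equivariant, and $W^*W=P$. So $WW^*$ is a projection over $\mathcal C$. By equivariance its canonical trace is
\[
\sum_l\int_G|W((e,l),y)|^2dy=\int_\Omega\sum_{\ga,l}|W((\ga,l),y)|^2dy=\tau.\qedhere
\]
\end{proof}

For Theorem \ref{T4} we need a theorem on nilrotations, see \cite{Pa} and \cite[Section 2]{Lei}. Let $\Lambda$ be a lattice in $G$, and let $\Ga'$ be a finitely generated subgroup whose image in the torus $G/\Lambda[G,G]$ is dense. Then the Haar measure is the only probability measure on $\Lambda\backslash G$ that is invariant under right translations by $\Ga'$. Averaging over $\Ga'$ will take the place of the Fourier characterization of wavelets used in \cite{CS,B03}.

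\begin{proof}[Proof of Theorem \ref{T4}]
The rational span of $\Ga$ is invariant under $\delta_2$, so it is the sum of its intersections with the layers $\g_i$. Thus $\delta_a$ is rational whenever $a\in\Q$, and Theorem \ref{rat} gives a Meyer wavelet.

Conversely, suppose that there is a Schwartz wavelet for $A=\delta_a$. We must show that the subgroup $\cJ=\{j\in\Z:a^j\in\Q\}$ is all of $\Z$.

\emph{Step 1: uniform convergence.} Let $\psi$ be one of the generators and $x\in G$. Choose $\ga_j\in\Ga$ with $A^{-j}\ga_j\to x$. Then
\[
0=b^{j/2}\ip\psi{D^jT_{\ga_j}\psi}\to\psi(x)\overline{\textstyle\int\psi}\qquad\text{as }j\to\infty.
\]
So $\int\psi=0$. Consequently $\Pi f(x)=\int\Pi(x,xz)(f(xz)-f(x))\,dz$, and $\|\Pi f\|\le C\|\nabla f\|$ by \eqref{sob}. By scaling, $\|\Pi_jf\|\le C\kappa^j\|\nabla f\|$ for $j\ge0$. We also have $\|\Pi_jf\|^2\le Cb^j\|f\|_{L^1}^2$ for all $j$. Fix $f\in\cS(G)$ and put $u_j(x)=\|\Pi_jT_xf\|^2$. The two bounds are invariant under left translations of $f$, so
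\begin{equation}\label{u}
\sum_{j\in\Z}u_j(x)=\|f\|^2\qquad\text{uniformly in }x\in G.
\end{equation}
The function $u_j$ is continuous on $\Ga_j\backslash G$, where $\Ga_j=A^{-j}\Ga$. Unfolding the sum over the lattice shows that its mean is $\bar u_j=\ip{f*k_j}f$. Here
\[
k_j=b^jk(A^j\cdot),\qquad k=|\Omega|^{-1}\sum_l(\psi^l)^**\psi^l,\qquad g^*(x)=\overline{g(x^{-1})}.
\]

\emph{Step 2: averaging.} Fix $J$. The intersection $\Ga'$ of the lattices $\Ga_j$ with $j\in\cJ$ and $|j|\le J$ has finite index in $\Ga$. Identify $G/[G,G]$ with $\R^{n_1}$ so that the image of $\Ga$ is $\Z^{n_1}$. The image of $\Ga_j$ is then $a^{-j}\Z^{n_1}$. For $j\notin\cJ$, the image of $\Ga'$ in $\R^{n_1}/a^{-j}\Z^{n_1}$ is therefore dense. By unique ergodicity, the averages of $\ga\mapsto u_j(\ga x)$ over a right F\o lner sequence in $\Ga'$ converge to $\bar u_j$. For $j\in\cJ$ with $|j|\le J$, this function of $\ga$ is constant. Averaging the partial sums of \eqref{u}, we get
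\[
\sup_x\Bigl|\sum_{j\in\cJ,\,|j|\le J}u_j(x)+\sum_{j\notin\cJ,\,|j|\le J}\bar u_j-\|f\|^2\Bigr|\to0\qquad\text{as }J\to\infty.
\]
Integrating over $\Ga'\backslash G$ shows that $\sum_j\bar u_j=\|f\|^2$. It follows that $\sum_{j\in\cJ}u_j(x)=\sum_{j\in\cJ}\bar u_j$ for all $x$. By polarization, the projection $E=\sum_{j\in\cJ}\Pi_j$ commutes with all left translations, and
\begin{equation}\label{E}
Ef=\sum_{j\in\cJ}f*k_j,\qquad f=\sum_{j\in\Z}f*k_j
\end{equation}
in the sense of distributions, for every $f\in\cS(G)$.

\emph{Step 3: passing to the abelianization.} Suppose that $\int f=0$. Since also $\int k=0$, we have $\|f*k_j\|_{L^1}\le C\kappa^{|j|}$, by the mean value inequality applied to the less concentrated factor. So both series in \eqref{E} converge in $L^1(G)$. Let $\pi:G\to\R^{n_1}$ be the quotient map. For $g\in L^1(G)$ and $\xi\in\R^{n_1}$, put $\widehat g(\xi)=\int_Gg(x)e^{-i\xi\cdot\pi(x)}dx$. This transform turns convolutions into products. From \eqref{E} we obtain, for $\xi\ne0$,
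\[
\widehat{Ef}(\xi)=\mu(\xi)\widehat f(\xi),\qquad\text{where }\mu(\xi)=\sum_{j\in\cJ}\widehat k(a^{-j}\xi).
\]
For each $\xi\ne0$ we can choose $f$ with $\widehat f(\xi)\ne0$. So the second identity in \eqref{E} gives $\sum_{j\in\Z}\widehat k(a^{-j}\xi)=1$.

The function $\widehat k$ is nonnegative, lies in the Schwartz class, and vanishes at $0$. Hence $\mu$ is continuous on $\R^{n_1}\setminus\{0\}$. Next, $\ip{Ef}{T_xEf}=\ip{Ef}{T_xf}$ for all $x$, which says that $Ef*(Ef)^*=Ef*f^*$. Therefore $\mu^2=\mu$. So $\mu$ is constant on each ray, with value $0$ or $1$. Finally,
\[
1=\sum_{j\in\Z/\cJ}\mu(a^{-j}\xi)=\sum_{j\in\Z/\cJ}\mu(\xi).
\]
This forces $\cJ=\Z$, that is, $a\in\Q$.
\end{proof}

\begin{remark}
We do not decide which irrational automorphisms, other than the natural dilations, admit Schwartz wavelets that do not come from an MRA. Nor do we determine the least number of generators for rational automorphisms that do not preserve $\Ga$.
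\end{remark}

\begin{thebibliography}{99}

\bibitem{Au} P. Auscher, \emph{Wavelet bases for $L^2(\R)$ with rational dilation factor}, Wavelets and their applications, Jones and Bartlett, 1992, 439--451.

\bibitem{AH} P. Auscher, T. Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. 34 (2013), 266--296.

\bibitem{BCMO} L. Baggett, A. Carey, W. Moran, P. Ohring, \emph{General existence theorems for orthonormal wavelets, an abstract approach}, Publ. Res. Inst. Math. Sci. 31 (1995), 95--111.

\bibitem{BEV} E. B\'edos, U. Enstad, J. T. van Velthoven, \emph{Smooth lattice orbits of nilpotent groups and strict comparison of projections}, J. Funct. Anal. 283 (2022), 109572.

\bibitem{B03} M. Bownik, \emph{On a problem of Daubechies}, Constr. Approx. 19 (2003), 179--190.

\bibitem{B25} M. Bownik, \emph{Meyer wavelets for rational dilations}, arXiv:2501.17448.

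\bibitem{BS} M. Bownik, D. Speegle, \emph{Meyer type wavelet bases in $\R^2$}, J. Approx. Theory 116 (2002), 49--75.

\bibitem{CS} C. K. Chui, X. Shi, \emph{Orthonormal wavelets and tight frames with arbitrary real dilations}, Appl. Comput. Harmon. Anal. 9 (2000), 243--264.

\bibitem{CG} L. Corwin, F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge Univ. Press, 1990.

\bibitem{Di} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. IH\'ES 6 (1960), 13--25.

\bibitem{Dz} J. Dziuba\'nski, \emph{Schwartz spaces associated with some non-differential convolution operators on homogeneous groups}, Colloq. Math. 63 (1992), 153--161.

\bibitem{FM} H. F\"uhr, A. Mayeli, \emph{Homogeneous Besov spaces on stratified Lie groups and their wavelet characterization}, J. Funct. Spaces Appl. (2012), Art. 523586.

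\bibitem{GM} D. Geller, A. Mayeli, \emph{Continuous wavelets and frames on stratified Lie groups I}, J. Fourier Anal. Appl. 12 (2006), 543--579.

\bibitem{Gl} P. G\l owacki, \emph{Stable semi-groups of measures as commutative approximate identities on non-graded homogeneous groups}, Invent. Math. 83 (1986), 557--582.

\bibitem{HK} N. Higson, G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.

\bibitem{Hu} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. 78 (1984), 253--266.

\bibitem{KLR} J.-P. Kahane, P. G. Lemari\'e-Rieusset, \emph{Fourier series and wavelets}, Gordon and Breach, 1995.

\bibitem{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

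\bibitem{Law} W. Lawton, \emph{Infinite convolution products and refinable distributions on Lie groups}, Trans. Amer. Math. Soc. 352 (2000), 2913--2936.

\bibitem{Lei} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005), 201--213.

\bibitem{Lem} P. G. Lemari\'e, \emph{Base d'ondelettes sur les groupes de Lie stratifi\'es}, Bull. Soc. Math. France 117 (1989), 211--232.

\bibitem{May} A. Mayeli, \emph{Shannon multiresolution analysis on the Heisenberg group}, J. Math. Anal. Appl. 348 (2008), 671--684.

\bibitem{Mey} Y. Meyer, \emph{Wavelets and operators}, Cambridge Univ. Press, 1992.

\bibitem{OP} C. L. Olsen, G. K. Pedersen, \emph{Corona $C^*$-algebras and their applications to lifting problems}, Math. Scand. 64 (1989), 63--86.

\bibitem{Ou} V. Oussa, \emph{Bandlimited wavelets on the Heisenberg group}, arXiv:1312.0179.

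\bibitem{PR} J. A. Packer, M. A. Rieffel, \emph{Wavelet filter functions, the matrix completion problem, and projective modules over $C(\mathbb T^n)$}, J. Fourier Anal. Appl. 9 (2003), 101--116.

\bibitem{Pa} W. Parry, \emph{Dynamical systems on nilmanifolds}, Bull. London Math. Soc. 2 (1970), 37--40.

\bibitem{Pe} I. Pesenson, \emph{Sampling of Paley--Wiener functions on stratified groups}, J. Fourier Anal. Appl. 4 (1998), 271--281.

\bibitem{Ri} M. A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. 46 (1983), 301--333.

\bibitem{St} R. S. Strichartz, \emph{Self-similarity on nilpotent Lie groups}, Contemp. Math. 140 (1992), 123--157.

\bibitem{Va} A. Valette, \emph{Introduction to the Baum--Connes conjecture}, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
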